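\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\aps}{\mathrm{APS}}

\title{A short proof of $\frac27$-APS for XOS valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods among $n$ equally entitled agents with XOS valuations. Feige and Grinberg showed that, for large $n$, every agent can be given more than $\frac{11}{40}$ of her maximin share (MMS), and even of her anyprice share (APS). We give a two-page proof of the larger ratio $\frac27$, for both shares and for every $n$. The proof uses the exponential potential with which Li and Sun obtained $\frac5{16}$-MMS, but dispenses with their machinery for reserving goods. It applies one linear bound on the probability of winning an exponential race to one bundle of price less than~$1$.
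\end{abstract}

\section{Introduction}

A finite set $\M$ of indivisible items is to be divided among a set $\N=[n]$ of agents, each with entitlement $1/n$. Agent $i$ values sets of items according to a function $v_i$. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $\M$, in which $A_i$ goes to agent $i$. Our first fairness benchmark is due to Budish~\cite{Bud11}.

\begin{definition}
The \emph{maximin share} $\mms(\M,v,1/n)$ is the largest $z$ such that $\M$ can be split into $n$ sets, each of $v$-value at least $z$. An allocation is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\cdot\mms(\M,v_i,1/n)$ for all $i$.
\end{definition}

\begin{definition}
A valuation $w$ is \emph{additive} if $w(S)=\sum_{e\in S}w(e)$ for some nonnegative numbers $w(e)$. A valuation $v$ is \emph{XOS} if it is the pointwise maximum of finitely many additive valuations. In that case $v$ is monotone, and every set $B$ has a \emph{supporting clause}: an additive $w\le v$ with $w(B)=v(B)$.
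\end{definition}

For XOS valuations, Ghodsi et al.~\cite{GHS22} proved that $\frac15$-MMS allocations exist and that no ratio above $\frac12$ is possible. The guarantee was raised to $\frac1{4.6}$~\cite{SS24}, to $\frac3{13}$~\cite{AMSS23} and to $\frac4{17}$~\cite{FG25}. Feige and Grinberg~\cite{FG26} then passed $\frac14$. They obtain every ratio below $\alpha^*\approx0.2767738$, provided that $n$ is large enough in terms of the ratio. Li and Sun~\cite{LS26} have since obtained $\frac5{16}$-MMS for all $n$.

\subsection{Our results}

We give a short proof of the main theorem of~\cite{FG26}, in a stronger form. Note that $\frac27>0.2857>\alpha^*$.

\begin{theorem}\label{thm:mms}
For every $n\ge1$, any $n$ agents with XOS valuations have a $\frac27$-MMS allocation.
\end{theorem}

As in~\cite{FG26}, the guarantee holds for a more demanding benchmark, introduced by Babaioff, Ezra and Feige~\cite{BEF24}.

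\begin{definition}
The \emph{anyprice share} $\aps(\M,v,1/n)$ is the largest $z$ for which there is a probability distribution over bundles of $v$-value at least $z$ that includes each item with probability at most $1/n$. We call a distribution attaining this value an \emph{APS distribution}.
\end{definition}

\begin{theorem}\label{thm:aps}
For every $n\ge1$, any $n$ agents with XOS valuations have an allocation in which $v_i(A_i)\ge\frac27\cdot\aps(\M,v_i,1/n)$ for all $i$.
\end{theorem}

\begin{theorem}\label{thm:gap}
Every XOS valuation $v$ satisfies $\mms(\M,v,1/n)\ge\frac27\cdot\aps(\M,v,1/n)$ for all $n\ge1$.
\end{theorem}

Only Theorem~\ref{thm:aps} needs a proof. Choosing a uniformly random part of a partition shows that $\aps\ge\mms$, which gives Theorem~\ref{thm:mms}. Giving all $n$ agents the valuation $v$ yields Theorem~\ref{thm:gap}. These three statements imply Theorems~1.1--1.3 of~\cite{FG26}.

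Our contribution is the simplicity of the argument. Its framework is that of Li and Sun, whose theorem has a better constant and is stated for the MMS only. Section~\ref{sec:related} lists what we take from them and what we remove.

\section{Overview of our proof}

\subsection{Small items}

Suppose first that no agent values any item at more than an $\varepsilon$ fraction of her APS. Each agent picks a bundle from her APS distribution and spreads one unit of \emph{bids} over it, in proportion to a supporting clause. Each agent's bids are then multiplied by an independent exponential random variable. Her fractional share of an item is the probability that her scaled bid on it is the highest.

The expected sum of the winning scaled bids is an exact potential for this game. So in some profile of bundles, no agent can increase the fraction of her bids that she wins by switching bundles.

Now regard the bids of the other agents as prices. They sum to $n-1$, so each agent has a bundle of price $p<1$. We show that by switching to it she would win at least a $\frac49(2-p)>\frac49$ fraction of her bids. Rounding the fractional shares costs each agent at most one item, so she receives $\frac49-\varepsilon$ of her APS.

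\subsection{Allowing for large items}

In general the item lost in rounding may be valuable. We therefore begin by serving agents who are satisfied with one or two items. Afterwards, the two best remaining items of a bundle together fall short of the target. We lower the value of the best item to that of the second best, and the rounding then costs only this smaller value.

To account for the items already given away, we price a single item at $1$ and each item of a pair at $\frac12$. The total price is still at most $n-1$. A bundle of price below $1$ is either intact, or has lost exactly one item and faces rival bids totalling less than $\frac12$. The agent can win $\frac49$ of her bids in the first case and $\frac23$ in the second. Both fractions suffice for $\frac27$.

\section{Related work}\label{sec:related}

The proof in~\cite{FG26} allocates random bundles one agent at a time. It solves a linear program to bound the loss in each round, analyses the resulting recurrence, and applies martingale concentration. It also needs a mechanism for taking items back from served agents, and a four-case structure theorem for large items. None of these appears here.

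The closest work is that of Li and Sun~\cite{LS26}, and we compare with their proof as it is described in their technical overview. The exponential potential with thresholds, the identity in Lemma~\ref{lem:race}(a), and the plan of allocating singletons and pairs, maximizing the potential and then rounding are all in their paper.

In addition, their agents \emph{reserve} goods for integral assignment. This requires a reservation theorem, which keeps the reserved sets disjoint and accounts for the cost of each reservation to the others. They also use a cap-and-restore lemma, a system of credits for bundles and charges for reserved goods, and a last case that is settled by a weighted combination of three different deviations.

We show that the theorem of~\cite{FG26} needs no reservations. A strategy is just a bundle, all profiles are allowed, and one deviation is examined. Their capping shrinks to lowering one coefficient, and their credits shrink to the prices $1$ and $\frac12$. Since we use the share only through prices, the APS costs no extra work. Their analysis also needs lower bounds on increases of the potential, and these may overlap with Lemma~\ref{lem:race}(b).

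The remaining ideas are older. Serving agents with very few items first goes back, for XOS valuations, to~\cite{GHS22,AMSS23}. The rounding is that of Shmoys and Tardos~\cite{ST93}; see~\cite{BD05} for its use in fair division. Potentials built from exponential clocks arise for weighted Shapley values~\cite{HM89,KR15}.

\section{Technical details}

For vectors indexed by items, we write $y(S)=\sum_{e\in S}y(e)$ and $y\cdot x=\sum_e y(e)x(e)$. A \emph{fractional allocation} is a family of nonnegative vectors $x_i$ with $\sum_i x_i(e)\le1$ for each item $e$.

\subsection{Sharing one item}

\begin{lemma}\label{lem:race}
Let $b,c_1,\dots,c_d\ge0$, and let $X,X_1,\dots,X_d$ be independent exponential random variables of mean $1$. Put $Y=\max(0,c_1X_1,\dots,c_dX_d)$ and $x=\Pr[bX>Y]$. Then
\begin{enumerate}
\item[(a)] $\E[\max(bX,Y)]=\E[Y]+bx$;
\item[(b)] $bx\ge\frac49\bigl(2b-\sum_j c_j\bigr)$.
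\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are trivial if $b=0$. Otherwise scale so that $b=1$, and discard every $c_j$ that is $0$. Given $X>Y$, the excess $X-Y$ has mean $1$ by memorylessness. This proves (a).

For (b), put $r=\sum_j c_j$. We prove $x\ge\frac49(2-r)$ by induction on $d$. If $d=0$ then $x=1$. If $d=1$ then $x=\frac1{1+r}$, and $(1+r)(2-r)\le\frac94$.

Let $d\ge2$. View $X,c_1X_1,\dots,c_dX_d$ as the ringing times of clocks with rates $1,1/c_1,\dots,1/c_d$, so that $x$ is the probability that $X$ rings last. With $\Lambda=\sum_j1/c_j$, clock $j$ rings first with probability $\frac{1/c_j}{1+\Lambda}$. By memorylessness, the race then starts afresh without clock $j$. The induction hypothesis gives
\[
(1+\Lambda)\,x\;\ge\;\frac49\sum_{j=1}^d\frac{2-r+c_j}{c_j}
\;=\;\frac49\bigl(\Lambda(2-r)+d\bigr)\;\ge\;\frac49(1+\Lambda)(2-r),
\]
where the last step uses $d\ge2\ge2-r$.
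\end{proof}

\subsection{Rounding}

The next lemma is standard~\cite{ST93,BD05}. We include its proof to keep the paper self-contained.

\begin{lemma}\label{lem:round}
Let $(x_i)$ be a fractional allocation, and let each $u_i$ be additive with $u_i(e)\le\ell_i$ for all $e$. Then there are disjoint sets $A_i$ with $u_i(A_i)\ge u_i\cdot x_i-\ell_i$.
\end{lemma}

\begin{proof}
For each agent $i$, tile an interval $(0,L_i]$ by half-open intervals of lengths $x_i(e)$, in non-increasing order of $u_i(e)$. Let $f_i$ equal $u_i(e)$ on the interval of $e$, and $0$ beyond $L_i$. Then $f_i$ is non-increasing, is at most $\ell_i$, and has integral $u_i\cdot x_i$.

The \emph{slots} of $i$ are the intervals $(t-1,t]$ for $t=1,\dots,\lfloor L_i\rfloor$. Join each slot to the items whose intervals meet it. An item covers total length at most $1$ over all agents, so any $h$ slots have at least $h$ neighbours. By Hall's theorem, all slots can be matched to distinct items.

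Let $A_i$ consist of the items matched to the slots of $i$. The item matched to $(t-1,t]$ is worth at least $f_i(t)\ge\int_t^{t+1}f_i$. Summing over $t$ gives $u_i(A_i)\ge\int_1^\infty f_i\ge u_i\cdot x_i-\ell_i$.
\end{proof}

\subsection{Large items}

Agents whose APS is $0$ are regarded as served from the start, with the empty set. Scale every other valuation so that its APS is $7$, and fix an APS distribution for it. A set is \emph{acceptable} to agent $i$ if its $v_i$-value is at least $2$.

While some unserved agent has an acceptable set of one or two unallocated items, serve such an agent with such a set, using a single item whenever possible. Let $\N'$ and $\M'$ be the agents and items that remain. We may assume that $\N'\neq\varnothing$. All single items are given out before any pair, so every $i\in\N'$ satisfies
\begin{align}
v_i(\{e\})&<2\quad\text{for every item $e$ that was given out in a pair,}\label{eq:one}\\
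v_i(T)&<2\quad\text{for every $T\subseteq\M'$ with $|T|\le2$.}\label{eq:two}
\end{align}

Let $B$ be a bundle in the support of the APS distribution of $i\in\N'$, and let $k(B)$ count its items that were given out in pairs. Call $B$ \emph{usable} if $k(B)\le1$ and none of its items was given out singly. Its \emph{threshold} is
\[
\tau(B)=\frac49\Bigl(1+\frac{k(B)}2\Bigr)\in\Bigl\{\frac49,\frac23\Bigr\}.
\]

\begin{lemma}\label{lem:cheap}
Let $i\in\N'$, and let $q$ be a nonnegative vector on $\M'$ with $q(\M')\le|\N'|-1$. Then $i$ has a usable bundle $B$ with $q(B\cap\M')+\frac{k(B)}2\le1-\frac1n$.
\end{lemma}

\begin{proof}
Price the items of $\M'$ by $q$, the items given out singly at $1$, and the items given out in pairs at $\frac12$. The prices sum to at most $n-1$. A bundle drawn from the APS distribution of $i$ thus has expected price at most $1-\frac1n$. Any bundle in the support that costs at most this much is usable and satisfies the inequality.
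\end{proof}

\begin{lemma}\label{lem:trim}
For every usable bundle $B$ of $i\in\N'$, there are an additive $u\le v_i$ that vanishes outside $B\cap\M'$ and a number $\ell\ge\max_e u(e)$ such that $\tau(B)\,u(\M')\ge2+\ell$.
\end{lemma}

\begin{proof}
Write $k=k(B)$ and $S=B\cap\M'$, and let $w\le v_i$ be a supporting clause of $B$. By~\eqref{eq:one}, $w(S)\ge7-2k\ge5$. By~\eqref{eq:two}, $S$ has more than two items, and the two largest values $a\ge\ell$ of $w$ on $S$ satisfy $a+\ell<2$. In particular $\ell<1$.

Let $u(e)=\min(w(e),\ell)$ on $S$, and $u(e)=0$ elsewhere. Only the largest value is changed, so
\[
u(\M')=w(S)-a+\ell\ge5-2k+2\ell .
\]
For $k=0$ we have $\frac49(5+2\ell)=2+\ell+\frac{2-\ell}9\ge2+\ell$. For $k=1$ we have $\frac23(3+2\ell)\ge2+\ell$.
\end{proof}

Fix such $u$ and $\ell$ for each usable bundle of each agent. The \emph{bid vector} of the bundle is $b=u/u(\M')$. It is supported on $B\cap\M'$ and sums to $1$.

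\subsection{Proof of Theorem~\ref{thm:aps}}

By Lemma~\ref{lem:cheap} with $q=0$, every agent in $\N'$ has a usable bundle. Let each $j\in\N'$ choose one, and denote the associated data by $u_j,\ell_j,b_j,\tau_j$. Let $(X_j)_{j\in\N'}$ be independent exponential random variables of mean $1$. Among the finitely many profiles of choices, take one that maximizes
\[
\Phi=\sum_{e\in\M'}\E\Bigl[\max_{j\in\N'}b_j(e)X_j\Bigr]-\sum_{j\in\N'}\tau_j .
\]
Let $x_i(e)$ be the probability that $b_i(e)X_i$ is positive and exceeds $b_j(e)X_j$ for all $j\ne i$. For each $e$ these events are disjoint, so $(x_i)$ is a fractional allocation of $\M'$.

Fix $i\in\N'$. Applying Lemma~\ref{lem:race}(a) to each item shows that $\Phi$ equals her \emph{surplus} $b_i\cdot x_i-\tau_i$ plus a term that does not depend on her choice. Hence she cannot raise her surplus by changing her bundle.

Apply Lemma~\ref{lem:cheap} with $q=\sum_{j\ne i}b_j$, whose entries sum to $|\N'|-1$. Let $B$ be the resulting bundle, $b$ its bid vector, and $x$ the shares that $i$ would get if she alone switched to $B$. Summing Lemma~\ref{lem:race}(b) over the items of $B\cap\M'$ gives
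\begin{equation}\label{eq:dev}
b\cdot x\;\ge\;\frac49\bigl(2-q(B\cap\M')\bigr)\;\ge\;\frac49\Bigl(1+\frac{k(B)}2+\frac1n\Bigr)\;=\;\tau(B)+\frac4{9n}.
\end{equation}
So her surplus in the maximizing profile is positive, that is, $b_i\cdot x_i>\tau_i$. By Lemma~\ref{lem:trim},
\[
u_i\cdot x_i\;\ge\;\tau_i\,u_i(\M')\;\ge\;2+\ell_i .
\]
This holds for all $i\in\N'$. Lemma~\ref{lem:round} now gives disjoint sets $A_i\subseteq\M'$ with $v_i(A_i)\ge u_i(A_i)\ge2$. Every agent thus has at least $\frac27$ of her APS, and leftover items can be assigned arbitrarily.\qed

\begin{remark}
The proof also gives a randomized polynomial-time algorithm in the real-number model, given value queries, the APS distributions, and supporting clauses for their bundles. Start from any profile. In each round, estimate all the $x_i(e)$ by winning frequencies $\hat x_i(e)$ over fresh samples of $(X_j)$. Polynomially many samples give additive error at most $\frac1{9n}$ with high probability, and $(\hat x_i)$ is itself a fractional allocation. If $b_i\cdot\hat x_i\ge\tau_i$ for all $i$, round $(\hat x_i)$ and stop. Otherwise an agent $i$ who fails this test has surplus below $\frac1{9n}$, and by~\eqref{eq:dev} moving her to her cheapest bundle raises $\Phi$ by at least $\frac1{3n}$. Since $|\Phi|\le n$, with high probability there are at most $6n^2$ moves.
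\end{remark}

\end{document}
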